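\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\dimH}{\dim_{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{A martingale formula for Hausdorff dimension and the polar sets of $G$-normal distributions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We express the Hausdorff dimension of a Borel set $A\subset\R^d$ through the volatilities of the martingales that end in $A$. We deduce that, for the $G$-normal distribution with covariance uncertainty $\sigma^2I\le a\le I$, every set of dimension less than $4d\sigma/(1+\sigma)^2$ is polar. The critical dimension $D_d(\sigma)$ for polar sets satisfies $d-D_d(\sigma)\asymp d(1-\sigma)^2$ uniformly in $d$ and $\sigma$. As $\sigma\to0$ we have $D_1(\sigma)\sim2\lambda_\sigma\ln(1/\sigma)$, where $2\lambda_\sigma$ is the order of the $G$-capacity of small intervals.
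\end{abstract}

\section{Introduction}

In the theory of $G$-expectation founded by Peng \cite{Peng}, the normal distribution is replaced by the $G$-normal distribution. It is defined through the $G$-heat equation
\begin{equation}\label{Gheat}
\partial_tu-G(D^2u)=0,\qquad G(Q)=\frac12\sup_{a\in\Sigma}\tr(aQ),
\end{equation}
where $\Sigma$ is a compact convex set of nonnegative symmetric $d\times d$ matrices. The basic example is
\[
\Sigma_{d,\sigma}=\{a:\sigma^2I\le a\le I\},\qquad\sigma\in(0,1),
\]
which for $d=1$ gives the Barenblatt equation. The $G$-capacity $c_G(A)$ of a Borel set $A$ is the supremum of $\P(X_1\in A)$ over the martingales $X$ that start at $0$ and whose covariance stays in $\Sigma$. Sets of capacity zero are called polar. They are the negligible sets of the theory, and they govern the treatment of discontinuous random variables \cite{DHP,HWZ}.

The capacity of small balls is well understood. For $\Sigma_{1,\sigma}$, Hu and Sun \cite{HS} used explicit positive solutions of \eqref{Gheat} to show that $c_G([-\eps,\eps])$ has the sharp order $2\lambda_\sigma<1$. For the underlying self-similar solutions and their use for martingales, see also \cite{KPV,AT,AZ}. General sets are less well understood. By Krylov's estimate \cite{Kr}, a uniformly elliptic martingale has a density at almost every time, but Fabes and Kenig \cite{FK} showed that its law at a given time can be singular. A Lebesgue null set therefore need not be polar, and we are led to ask for the critical dimension
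\[
D_G=\inf\{\dimH A: c_G(A)>0\}.
\]
We write $D_d(\sigma)$ when $\Sigma=\Sigma_{d,\sigma}$. Equivalently, $D_d(\sigma)$ measures how singular the law of a uniformly elliptic martingale can be at a fixed time. Covering by intervals gives $D_1(\sigma)\ge2\lambda_\sigma$. In $\R^d$, covering by balls cannot give more than $1+(d-1)\sigma^2$, because $|X|$ can be made a Bessel process of that dimension. To our knowledge the order of $D_d(\sigma)$ as $\sigma\to0$, and that of $d-D_d(\sigma)$ as $\sigma\to1$, were not known.

Our starting point is an exact formula (Theorem \ref{formula}). For every nonempty Borel set $A\subset\R^d$,
\begin{equation}\label{intro1}
d-\dimH A=\inf\ \operatorname*{ess\,sup}\ \limsup_{t\uparrow1}\frac1{|\ln(1-t)|}\int_0^t\frac{|\theta_s-I|^2}{1-s}\,ds,
\end{equation}
where the infimum is over martingales $dX=\theta\,dW$ with $X_1\in A$, and $|\cdot|$ is the Hilbert--Schmidt norm. It follows that for every $G$, degenerate or not,
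\begin{equation}\label{intro2}
D_G\ge d-\kappa_G^2,\qquad\kappa_G=\inf_{b>0}\sup_{a\in\Sigma}|b\sqrt a-I|,
\end{equation}
and that $c_G$ is bounded by a power of the Hausdorff content (Theorem \ref{polar}). The factor $1$ in front of $\kappa_G^2$ is the best possible, even among uniformly elliptic $G$. For the basic example we obtain, with an absolute constant $c>0$,
\begin{equation}\label{intro3}
c\,d\,k^2\le d-D_d(\sigma)\le d\,k^2,\qquad k=\frac{1-\sigma}{1+\sigma}
\end{equation}
(Theorem \ref{sharp}). The codimension is thus quadratic in $1-\sigma$, whereas $1-2\lambda_\sigma\ge(1-\sigma)/3$. At the other end the exponent of \cite{HS} reappears, multiplied by a logarithm (Theorem \ref{small}):
\begin{equation}\label{intro4}
D_1(\sigma)\sim2\lambda_\sigma\ln\frac1\sigma\sim(1.04\ldots)\,\sigma\ln\frac1\sigma\qquad\text{as }\sigma\to0.
\end{equation}
We do not determine the exact value of $D_d(\sigma)$ at a fixed $\sigma\in(0,1)$.

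The bound $D_d(\sigma)\ge d(1-k^2)$ is a parabolic analogue, valid in all dimensions, of the bound $1-k^2$ for quasisymmetric maps of the line. That bound is due to Prause \cite{Pr} and builds on Smirnov's theorem on quasicircles \cite{Sm}; its proof uses holomorphic motions. Our proof of \eqref{intro1} instead uses the stochastic approach to relative entropy of F\"ollmer \cite{Fo} and Lehec \cite{Le}. The drift in Lemma \ref{girsanov} is taken from Eldan, Mikulincer and Zhai \cite{EMZ}. The optimal martingale in \eqref{intro1} is that of Eldan's stochastic localization \cite{El}, and the corresponding identity for the entropy is in \cite{EM}. Wu and Verd\'u \cite{WV} relate estimation errors in Gaussian noise to the information dimension. What we add to these ideas is the pathwise formula for Hausdorff dimension and the results \eqref{intro2}--\eqref{intro4}.

Section \ref{s2} fixes the notation and recalls what we need from \cite{HS}. Formula \eqref{intro1} is proved in Section \ref{s3} and applied to $G$-capacities in Section \ref{s4}. The longer proofs of lemmas are collected in Section \ref{s5}.

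\section{Basic Settings}\label{s2}

We write $|\cdot|$ for the Euclidean and Hilbert--Schmidt norms, $\|\cdot\|$ for the operator norm, and $\Leb$ for Lebesgue measure. The Hausdorff content $\mathcal H^s_\infty(A)$ is the infimum of $\sum r_i^s$ over the covers of $A$ by balls of radii $r_i$. Frostman's lemma and Billingsley's lemma can be found in \cite{BP}. The positive constants $c,C$ may change from line to line, and
\[
t_j=1-4^{-j},\qquad j\ge0.
\]

\begin{definition}
A control consists of a filtered probability space, a $d$-dimensional Brownian motion $W$ on it, a point $X_0\in\R^d$, and a progressively measurable process $(\theta_t)_{0\le t<1}$ of nonnegative symmetric matrices with $\sup_t\E|\theta_t|^4<\infty$. Its martingale is
\[
X_t=X_0+\int_0^t\theta_s\,dW_s,\qquad0\le t\le1.
\]
It is a $\Sigma$-control if $X_0=0$ and $\theta_t^2\in\Sigma$ for all $t$.
\end{definition}

\begin{definition}
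For a Borel set $A\subset\R^d$, let $c_G(A)$ be the supremum of $\P(X_1\in A)$ over all $\Sigma$-controls. The numbers $D_G$, $D_d(\sigma)$, $\kappa_G$ and $k$ are defined as in the introduction.
\end{definition}

\begin{remark}
After enlarging the probability space, every continuous martingale with $X_0=0$ and $d\langle X\rangle_t/dt\in\Sigma$ comes from a $\Sigma$-control. The solution of \eqref{Gheat} with bounded Lipschitz initial value $\phi$ satisfies $u(1,0)=\sup\E\phi(X_1)$, and $c_G$ is the usual $G$-capacity of the event that $G$-Brownian motion lies in $A$ at time $1$ \cite{DHP,DNS}. On compact intervals it agrees with the capacity $c_\sigma$ of \cite{HS}.
\end{remark}

The next proposition collects facts from Lemmas 3.7 and 3.8, Theorem 3.15 and Lemma 4.1 of \cite{HS}, with a different normalization.

\begin{proposition}\label{profile}
For each $\sigma\in(0,1)$ there are $\lambda=\lambda_\sigma\in(0,\frac12)$, $x_0\in(0,1)$ and a positive even function $P\in C^2(\R)$, decreasing on $(0,\infty)$, such that $P(x_0)=1$ and
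\begin{equation}\label{ode}
(P'')^+-\sigma^2(P'')^-+xP'+2\lambda P=0.
\end{equation}
We have $P''<0$ for $|x|<x_0$ and $P''\ge0$ for $|x|\ge x_0$. On $[x_0,\infty)$, $P$ is a constant multiple of $\int_0^\infty y^{-2\lambda}e^{-(x+y)^2/2}dy$.
\end{proposition}

\begin{notation}
Let $z_0=1.3069\ldots$ be the maximum point of $F(x)=e^{-x^2/2}\int_0^xe^{y^2/2}dy$ on $(0,\infty)$.
\end{notation}

\begin{lemma}\label{lambda}
In the notation above:
\begin{itemize}
\item[(i)] $P(0)\le1+2\lambda$, and $P(x)\le e^{-(x^2-x_0^2)/2}$ for $x\ge x_0$;
\item[(ii)] $2\lambda_\sigma\le\dfrac{3\sigma}{1+2\sigma}<\dfrac{4\sigma}{(1+\sigma)^2}$ for all $\sigma\in(0,1)$;
\item[(iii)] $x_0\sim z_0\sigma$ and $2\lambda_\sigma\sim\sqrt{2/\pi}\,z_0\sigma$ as $\sigma\to0$.
\end{itemize}
\end{lemma}

This lemma is proved in Subsection \ref{p1}.

\section{A Martingale Formula for Hausdorff Dimension}\label{s3}

To a control we attach the random variables
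\[
\Lambda_t=\int_0^t\frac{|\theta_s-I|^2}{1-s}\,ds,\qquad J=\limsup_{t\uparrow1}\frac{\Lambda_t}{|\ln(1-t)|}.
\]
Thus $J$ is the upper average of $|\theta-I|^2$ in logarithmic time. Our first main result is the following.

\begin{theorem}\label{formula}
Let $A\subset\R^d$ be a nonempty Borel set.
\begin{itemize}
\item[(i)] For every control, $J\ge d-\dimH A$ almost surely on the event $\{X_1\in A\}$.
\item[(ii)] If $s<\dimH A$, there is a control such that $X_1\in A$ and $J\le d-s$ almost surely.
\end{itemize}
In particular \eqref{intro1} holds.
\end{theorem}

The proof rests on two lemmas. For $t,T\in[0,1)$ put
\begin{gather*}
v_t=\int_0^t\frac{\theta_s-I}{1-s}\,dW_s,\qquad Y^T=X_T+W_1-W_T,\\
M^T=\int_0^Tv_t\cdot\theta_t\,dW_t+v_T\cdot(W_1-W_T).
\end{gather*}
It\^o's formula for $(1-t)|v_t|^2$ gives
\begin{equation}\label{energy}
\int_0^1|v_{t\wedge T}|^2dt=N^T+\Lambda_T,\qquad N^T:=2\int_0^Tv_t\cdot(\theta_t-I)\,dW_t.
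\end{equation}

\begin{lemma}\label{girsanov}
For every control, every $T\in(0,1)$ and every Borel set $B\subset\R^d$,
\[
\E\big[e^{-M^T-\Lambda_T/2}\,1_B(Y^T)\big]\le\Leb(B).
\]
\end{lemma}

\begin{proof}
Since $d((1-t)v_t)=-v_t\,dt+(\theta_t-I)\,dW_t$, we have $Y^T=X_0+W_1+\int_0^1v_{t\wedge T}\,dt$. By \eqref{energy},
\[
\int_0^1v_{t\wedge T}\cdot dW_t+\frac12\int_0^1|v_{t\wedge T}|^2dt=M^T+\frac12\Lambda_T.
\]
Apply Girsanov's theorem to the drift $v_{t\wedge T}$, switched off when its norm first reaches $n$. The standard Gaussian density is at most $1$, so the expectation in the lemma, restricted to $\{\sup_{t\le T}|v_t|<n\}$, is at most $\Leb(B)$. Now let $n\to\infty$.
\end{proof}

\begin{lemma}\label{lln}
For every control, almost surely as $j\to\infty$,
\[
\int_0^{t_j}v_t\cdot\theta_t\,dW_t=o(j),\qquad M^{t_j}=o(j),\qquad(1-t_j)|v_{t_j}|^2=o(j).
\]
\end{lemma}

\begin{proof}
By the Burkholder--Davis--Gundy and Minkowski inequalities,
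\[
(\E|v_t|^4)^{1/2}\le C\int_0^t\frac{(\E|\theta_s-I|^4)^{1/2}}{(1-s)^2}\,ds\le\frac C{1-t}.
\]
Hence $\E|\theta_tv_t|^2\le C/(1-t)$, and the martingale differences $\int_{t_j}^{t_{j+1}}v\cdot\theta\,dW$ are bounded in $L^2$. The strong law for martingales gives the first claim. The variables $v_{t_j}\cdot(W_1-W_{t_j})$ and $(1-t_j)|v_{t_j}|^2$ are also bounded in $L^2$, so they are $o(j)$ by Chebyshev's inequality and the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{formula}}}]
(i) Let $s>\dimH A$. By the definition of Hausdorff dimension there are sets $A_j$, each a union of at most $2^{js}$ balls of radius $2^{-j}$, such that every point of $A$ lies in infinitely many $A_j$. The $j2^{-j}$-neighbourhood $B_j$ of $A_j$ satisfies $\Leb(B_j)\le Cj^d2^{j(s-d)}$. Also $\E|X_1-Y^{t_j}|^2\le C4^{-j}$. By Lemma \ref{girsanov} and the Borel--Cantelli lemma, almost surely for all large $j$,
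\[
|X_1-Y^{t_j}|<j2^{-j},\qquad e^{-M^{t_j}-\Lambda_{t_j}/2}\,1_{B_j}(Y^{t_j})\le j^{d+2}2^{j(s-d)}.
\]
On $\{X_1\in A\}$ we therefore have $Y^{t_j}\in B_j$ for infinitely many $j$. For these $j$, Lemma \ref{lln} gives $\Lambda_{t_j}\ge(d-s)j\ln4-o(j)$. Thus $J\ge d-s$, and we let $s\downarrow\dimH A$.

(ii) If $s\le0$, take $X_0\in A$ and $\theta=0$. If $s>0$, Frostman's lemma gives a probability measure $\mu$, supported on a compact subset of $A$, with $\mu(B(y,r))\le Cr^s$ for all $y$ and $r$. Let $p_t$ be the density of $N(0,tI)$. Then
\begin{equation}\label{frost}
h(t,y):=\int p_{1-t}(z-y)\,\mu(dz)\le C(1-t)^{(s-d)/2}.
\end{equation}
Let $\xi$ have law $p_1(z)\mu(dz)/h(0,0)$. Let $Y_t=t\xi+b_t$, where $b$ is an independent Brownian bridge from $0$ to $0$, and let $(\F_t)$ be the filtration of $Y$. For $t<1$, the law of $(Y_r)_{r\le t}$ has density $h(t,Y_t)/h(0,0)$ with respect to Wiener measure. The conditional law of $\xi$ given $\F_t$ is $p_{1-t}(z-Y_t)\mu(dz)/h(t,Y_t)$. Put
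\[
X_t=\E[\xi\mid\F_t],\qquad\theta_t=\frac{\operatorname{Cov}(\xi\mid\F_t)}{1-t},\qquad u_t=\nabla\ln h(t,Y_t).
\]
Differentiating under the integral sign, we find
\[
u_t=\frac{X_t-Y_t}{1-t},\qquad D^2\ln h(t,Y_t)=\frac{\theta_t-I}{1-t}.
\]
By Girsanov's theorem, $W_t=Y_t-\int_0^tu_r\,dr$ is a Brownian motion. Since $\partial_th+\frac12\Delta h=0$, It\^o's formula gives
\[
du_t=\frac{\theta_t-I}{1-t}\,dW_t,\qquad d\ln h(t,Y_t)=u_t\cdot dW_t+\frac12|u_t|^2dt.
\]
It follows that $dX_t=\theta_t\,dW_t$ and $u_t=u_0+v_t$. Moreover $X_1=\xi\in A$. For $t\le\frac12$ the matrix $\theta_t$ is bounded. For $t>\frac12$,
\[
(1-t)\tr\theta_t\le\E\big[|\xi-Y_t/t|^2\mid\F_t\big]=\E\big[|b_t/t|^2\mid\F_t\big],
\]
and $b_t/t$ is Gaussian with covariance $\frac{1-t}tI$. Hence $\sup_t\E|\theta_t|^4<\infty$, and we have a control.

Combining the formula for $d\ln h$ with It\^o's formula for $(1-t)|u_t|^2$, we obtain
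\[
\frac12\Lambda_t=\ln\frac{h(t,Y_t)}{h(0,0)}+\frac{(1-t)|u_t|^2-|u_0|^2}2-u_0\cdot(X_t-X_0)-\int_0^tv_r\cdot\theta_r\,dW_r.
\]
By \eqref{frost} and Lemma \ref{lln}, $\Lambda_{t_j}\le(d-s)j\ln4+o(j)$. As $\Lambda$ is nondecreasing, $J\le d-s$.
\end{proof}

When $\theta-I$ is bounded, part (i) has a quantitative form.

\begin{theorem}\label{content}
Let $0<s<d-\kappa^2$. There are $C,\vartheta>0$, depending only on $d$, $\kappa$ and $s$, such that
\[
\P(X_1\in A)\le C\,\mathcal H^s_\infty(A)^\vartheta
\]
for every Borel set $A$ and every control with $|\theta_t-I|\le\kappa$ for all $t$.
\end{theorem}

\begin{proof}
Let $L=1+\kappa$, $0<\alpha\le1/(4L^2)$ and $\gamma=2L^2\alpha^2$, so that $2\gamma\le\alpha$. The variable $\alpha M^T+\gamma N^T$ is a stochastic integral over $[0,1]$ whose integrand has norm at most $2\alpha L|v_{t\wedge T}|$. By \eqref{energy}, half of its quadratic variation is at most $\gamma(N^T+\Lambda_T)$. The exponential supermartingale therefore gives
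\begin{equation}\label{expo}
\E\exp(\alpha M^T-\gamma\Lambda_T)\le1.
\end{equation}
Let $\eps\in(0,1)$, $T=1-\eps^2$, $\ell=\ln(1/\eps)$ and $\eta=(d-\kappa^2-s)/(d+2)$. Then $\Lambda_T\le2\kappa^2\ell$. Fix $\alpha$ so small that also $4L^2\kappa^2\alpha\le\eta/2$. By \eqref{expo}, $\P(M^T>\eta\ell)\le\eps^{\alpha\eta/2}$.

Let $A'$ be a union of at most $\eps^{-s}$ balls of radius $\eps$, and let $B$ be its $\eps^{1-\eta}$-neighbourhood. Then $\Leb(B)\le C\eps^{d-s-d\eta}$. Chebyshev's inequality and Lemma \ref{girsanov} give
\[
\P(|X_1-Y^T|\ge\eps^{1-\eta})\le\kappa^2\eps^{2\eta},\qquad\P(Y^T\in B,\ M^T\le\eta\ell)\le\eps^{-\eta-\kappa^2}\Leb(B)\le C\eps^\eta.
\]
Hence $\P(X_1\in A')\le C\eps^{\vartheta_0}$ with $\vartheta_0=\alpha\eta/2$.

Now cover $A$ by balls with $\sum r_i^s=m$. We may assume $m\le2^{-s}$. At most $2^{js}$ of the radii lie in $(2^{-j-1},2^{-j}]$, and none do unless $2^{-j-1}<m^{1/s}$. Summing the last estimate over $\eps=2^{-j}$ gives $\P(X_1\in A)\le Cm^{\vartheta_0/s}$.
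\end{proof}

\section{The Application to $G$-capacities}\label{s4}

We begin with the lower bound for the critical dimension.

\begin{theorem}\label{polar}
For every $G$ and every $s\in(0,d-\kappa_G^2)$ there are $C,\vartheta>0$ such that
\[
c_G(A)\le C\,\mathcal H^s_\infty(A)^\vartheta\qquad\text{for all Borel sets }A\subset\R^d.
\]
Consequently $D_G\ge d-\kappa_G^2$. In particular,
\[
D_d(\sigma)\ge d(1-k^2)=\frac{4d\sigma}{(1+\sigma)^2},
\]
and $D_1(\sigma)>2\lambda_\sigma$ for every $\sigma\in(0,1)$.
\end{theorem}

\begin{proof}
Choose $b>0$ with $\sup_{a\in\Sigma}|b\sqrt a-I|^2<d-s$ and apply Theorem \ref{content} to $bX$. For $\Sigma_{d,\sigma}$ take $b=2/(1+\sigma)$. The eigenvalues of $b\sqrt a$ then lie in $[1-k,1+k]$, so $\kappa_G^2\le dk^2$. The last claim follows from Lemma \ref{lambda}(ii).
\end{proof}

\begin{corollary}\label{cor}
Let $\sigma\in(0,1)$.
\begin{itemize}
\item[(i)] Let $X$ be a continuous martingale with a fixed starting point and with covariance in $\Sigma_{d,\sigma}$, for instance a diffusion with measurable coefficients. For every $t>0$, the law of $X_t$ vanishes on all Borel sets of dimension less than $d(1-k^2)$.
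\item[(ii)] The same is true of the harmonic measure of $\partial_y^2+\sum a_{ij}(x,y)\partial_{x_i}\partial_{x_j}$ in $\R^d\times(0,\infty)$, if $a$ is locally Lipschitz in the open half-space and takes values in $\Sigma_{d,\sigma}$.
\item[(iii)] Let $G$ be arbitrary, and let $\phi$ be a bounded Borel function that is continuous outside a compact set of dimension less than $d-\kappa_G^2$. Then there are bounded continuous $\phi_n$ with $\E|\phi-\phi_n|(X_1)\to0$ uniformly over all $\Sigma$-controls.
\end{itemize}
\end{corollary}

\begin{proof}
Part (i) follows by scaling. In (ii), the last coordinate of the associated diffusion is a Brownian motion independent of the noise that drives the others. Conditionally on it the exit time is deterministic, and (i) applies. In (iii), cover the compact set by an open set $O$ of small $s$-content, and extend $\phi|_{\R^d\setminus O}$ to a continuous function with the same bound.
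\end{proof}

\begin{remark}
Suppose that $\tr a=1$ on $\Sigma$. Taking $b=\min_\Sigma\tr\sqrt a$ gives $D_G\ge\min_\Sigma(\tr\sqrt a)^2$. For $\Sigma=\{a:\tr a=1,\ \tr\sqrt a\ge\sqrt m\}$ with an integer $1\le m\le d$, this yields the exact value $D_G=m$, since $\Sigma$ contains a matrix of rank $m$.
\end{remark}

The next theorem shows that Theorem \ref{polar} is also sharp for uniformly elliptic $G$.

\begin{theorem}\label{sharp}
\begin{itemize}
\item[(i)] Fix $\kappa\in(0,1)$ and let $\Sigma=\{a:|\sqrt a-I|\le\kappa\}$. Then $d-D_G\le\kappa^2$ for all $d$, and $d-D_G\to\kappa^2$ as $d\to\infty$.
\item[(ii)] There is an absolute constant $c>0$ such that $c\,dk^2\le d-D_d(\sigma)\le dk^2$ for all $d\ge1$ and $\sigma\in(0,1)$.
\end{itemize}
\end{theorem}

The set in (i) is convex because $\tr\sqrt a$ is concave. For the proof we steer the martingale towards points where a lacunary series is large.

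\begin{notation}\label{Hdef}
Let $g(u)=ue^{-u/2}$, $R^2=d/(2\ln16)$, and $\omega_{ij}=4^{j+i/d}$ for $1\le i\le d$ and $j\ge0$. For $0\le t<1$, let $H(t,x)$ be the diagonal matrix with entries
\[
H_i(t,x)=-\sum_{j\ge0}g\big((1-t)\omega_{ij}^2\big)\cos(\omega_{ij}x_i).
\]
Let $C_0=\sup_{u>0}\sum_{j\in\Z}g(16^ju)<\infty$. Then $\|H\|\le C_0$, and $H$ is Lipschitz in $x$, locally uniformly in $t<1$.
\end{notation}

\begin{lemma}\label{drop}
Let $\theta$ be a bounded diagonal control with $X_0=0$. Suppose that
\[
\liminf_{t\uparrow1}\frac12\E\tr\big[(\theta_t^2-I)H(t,X_t)\big]\ge m>0,\qquad\beta:=\frac{m\ln16}d\le\frac18.
\]
Then $X_1$ lies with positive probability in a Borel set of dimension at most $d-(1-8\beta)m^2/R^2$.
\end{lemma}

\begin{lemma}\label{equi}
There are absolute constants $c,C>0$ such that, for every control with $X_0=0$ and $\|\theta_t^2-I\|\le\delta$,
\[
\liminf_{t\uparrow1}\E|H(t,X_t)|^2\ge(c-C\delta)d,\qquad\limsup_{t\uparrow1}\E\big||H(t,X_t)|^2-R^2\big|\le C(\sqrt d+d\sqrt\delta).
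\]
\end{lemma}

These two lemmas are proved in Subsections \ref{p2} and \ref{p3}.

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{sharp}}}]
The upper bounds on the codimension come from Theorem \ref{polar}. Below, $X$ is the strong solution of $dX=\theta(t,X)\,dW$ with $X_0=0$.

(i) Let $\theta=I+\kappa H/(|H|\vee R)$. This is a $\Sigma$-control, and $\|\theta^2-I\|\le Cd^{-1/2}$. Moreover,
\[
\frac12\tr[(\theta^2-I)H]=\frac{\kappa|H|^2}{|H|\vee R}+\frac12\tr[(\theta-I)^2H]\ge\kappa R-\frac\kappa R\big||H|^2-R^2\big|-C_0.
\]
By Lemma \ref{equi}, Lemma \ref{drop} applies with $m=(1-o(1))\kappa R$ as $d\to\infty$, and then $\beta\to0$. Hence $d-D_G\ge(1-o(1))\kappa^2$.

(ii) Let $\theta^2=I+\delta H/C_0$ with $\delta=\delta_0k$, where $\delta_0\le\frac12$ is a small absolute constant. Then $\frac12\tr[(\theta^2-I)H]=\delta|H|^2/(2C_0)$. By Lemma \ref{equi}, Lemma \ref{drop} applies with $m=c\delta d$, where we take $c$ so small that $\beta\le1/16$. So $X_1$ lies with positive probability in a set of dimension at most $d-c'dk^2$. Finally,
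\[
\frac{1-\delta}{1+\delta}\ge\frac{1-k}{1+k}=\sigma\ge\sigma^2,
\]
so $X/\sqrt{1+\delta}$ comes from a $\Sigma_{d,\sigma}$-control.
\end{proof}

It remains to treat small $\sigma$, where $4\sigma/(1+\sigma)^2$ falls short of the truth by a logarithm.

\begin{theorem}\label{small}
As $\sigma\to0$,
\[
D_1(\sigma)\sim2\lambda_\sigma\ln\frac1\sigma\sim\sqrt{\frac2\pi}\,z_0\,\sigma\ln\frac1\sigma.
\]
Moreover $D_1(\sigma)\le D_d(\sigma)\le(1+o(1))\,d\,D_1(\sigma)$, uniformly in $d$.
\end{theorem}

The two halves of the proof are the following lemmas. Both rely on the function $P$ of Proposition \ref{profile}. They are proved in Subsections \ref{p4} and \ref{p5}.

\begin{lemma}\label{lower}
As $\sigma\to0$, we have $D_1(\sigma)\ge(1-o(1))\,2\lambda_\sigma\ln(1/\lambda_\sigma)$.
\end{lemma}

\begin{lemma}\label{upper}
Let $\eta>0$. If $\sigma$ is small enough, then for every $d$ there are a Borel set $A\subset\R^d$ and a $\Sigma_{d,\sigma}$-control such that
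\[
\P(X_1\in A)=1,\qquad\dimH A\le(1+\eta)\,2d\lambda_\sigma\ln(1/\lambda_\sigma).
\]
\end{lemma}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{small}}}]
A non-polar Borel set contains a non-polar compact set. The projection of this compact set on the first axis is non-polar for $\Sigma_{1,\sigma}$ and has no larger dimension. Thus $D_1(\sigma)\le D_d(\sigma)$. The other claims follow from Lemmas \ref{lower}, \ref{upper} and \ref{lambda}(iii).
\end{proof}

\begin{remark}
Theorems \ref{polar}, \ref{sharp} and \ref{small} show that, on the whole range $\sigma\in(0,1)$, $d-D_d(\sigma)$ is comparable to $d(1-\sigma)^2$ with absolute constants, and $D_d(\sigma)$ is comparable to $\sigma\ln(e/\sigma)$ with constants depending only on $d$.
\end{remark}

\section{Technical Proofs}\label{s5}

\subsection{Proof of Lemma \ref{lambda}}\label{p1}

Since $P''(x_0)=0$, equation \eqref{ode} gives $x_0P'(x_0)=-2\lambda$. By concavity, $P(x)\le1+2\lambda(1-x/x_0)$ on $[0,x_0]$. The integral formula for $P$ shows that $e^{x^2/2}P(x)$ decreases on $[x_0,\infty)$. This proves (i), and also
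\begin{equation}\label{intP}
\int_0^\infty P\,dx\le\frac32x_0+\sqrt{\frac\pi2}.
\end{equation}

Put $z=x_0/\sigma$ and $\Psi(x)=P(\sigma x)$. On $[0,z]$ we have $(e^{x^2/2}\Psi')'=-2\lambda e^{x^2/2}\Psi$ and $1\le\Psi\le1+2\lambda$. Also $\Psi'(0)=0$ and $z\Psi'(z)=-2\lambda$. Therefore $ze^{-z^2/2}\int_0^ze^{y^2/2}\Psi\,dy=1$, and so
\begin{equation}\label{dawson}
0\le1-zF(z)=F'(z)\le2\lambda.
\end{equation}
At any positive zero of $F'$ we have $F''=-F<0$. Hence $F'>0$ on $[0,z_0)$ and $F'<0$ on $(z_0,\infty)$. Since $\sqrt2F(\sqrt2)=2e^{-1}\int_0^1e^{y^2}dy>2e^{-1}(1+\frac13+\frac1{10})>1$, we get $z\le z_0<\sqrt2$.

Integrating \eqref{ode} over $(0,\infty)$ gives
\begin{equation}\label{mass}
(1-\sigma^2)\frac{2\lambda}{\sigma z}=(1-2\lambda)\int_0^\infty P\,dx.
\end{equation}
By \eqref{intP}, $z\int_0^\infty P\,dx\le3\sigma+\sqrt\pi\le3(1+\sigma)$. Hence $(1-2\lambda)/(2\lambda)\ge(1-\sigma)/(3\sigma)$, which is the first inequality in (ii). The second is equivalent to $(1-\sigma)(1+3\sigma)>0$.

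As $\sigma\to0$, we have $\lambda\to0$ by (ii), and then $z\to z_0$ by \eqref{dawson}. By dominated convergence,
\[
\int_0^\infty P\,dx\to\frac{\int_0^\infty\!\int_0^\infty e^{-(x+y)^2/2}\,dy\,dx}{\int_0^\infty e^{-y^2/2}\,dy}=\sqrt{\frac2\pi}.
\]
Now (iii) follows from \eqref{mass}.

\subsection{Proof of Lemma \ref{drop}}\label{p2}

Define
\[
S_n(x)=\sum_{i=1}^d\sum_{j=0}^{n-1}\cos(\omega_{ij}x_i),\qquad A=\Big\{x:\limsup_{n\to\infty}\frac{S_n(x)}{nd}\ge\beta\Big\}.
\]

\textbf{Step 1:} We show that $\P(X_1\in A)>0$. Apply It\^o's formula to
\[
\sum_{i=1}^d\sum_{j=0}^{n-1}e^{-(1-t)\omega_{ij}^2/2}\cos(\omega_{ij}x_i),
\]
which solves the backward heat equation and is nonnegative at $(t,x)=(0,0)$. If $H^{(n)}$ denotes $H$ with the sums restricted to $j<n$, we get
\[
\E S_n(X_1)\ge\frac12\int_0^1\E\tr\big[(\theta_t^2-I)H^{(n)}(t,X_t)\big]\frac{dt}{1-t}.
\]
For each $i$, the quantity
\[
\int_0^{16^{-n}}\sum_{j<n}g(r\omega_{ij}^2)\frac{dr}r+\int_{16^{-n}}^1\sum_{j\ge n}g(r\omega_{ij}^2)\frac{dr}r
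\]
is bounded uniformly in $n$. So we may replace $H^{(n)}$ by $H1_{\{1-t\ge16^{-n}\}}$ at the cost of a bounded error. Hence $\liminf\E S_n(X_1)/(nd)\ge m\ln16/d=\beta$. Since $S_n/(nd)\le1$, Fatou's lemma gives $\E\limsup S_n(X_1)/(nd)\ge\beta$, and the claim follows.

\textbf{Step 2:} We bound $\dimH A$ by a Riesz product estimate. For $0\le\alpha\le1$, Taylor's formula gives
\[
e^{\alpha\cos y}\le e^{\alpha^3}\Big(1+\frac{\alpha^2}4+\alpha\cos y+\frac{\alpha^2}4\cos2y\Big).
\]
A sum $\sum_{j<n}e_j4^j$ with integers $|e_j|\le2$ vanishes only if all $e_j$ vanish. Therefore the mean of $e^{\alpha S_n}$ over a period box is at most $\exp(nd(\alpha^2/4+\alpha^3))$.

Take $\alpha=2\beta$ and $\beta'<\beta$. The oscillation of $S_n$ on a cube of side $4^{-n}$ is at most $2d$. By Chebyshev's inequality, the part of $\{S_n\ge nd\beta'\}$ in a fixed ball can be covered by
\[
C4^{nd}\exp\big(-nd(2\beta\beta'-\beta^2-8\beta^3)\big)
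\]
such cubes, with $C$ independent of $n$. Each point of $A$ lies in $\{S_n\ge nd\beta'\}$ for infinitely many $n$. Letting $\beta'\uparrow\beta$, we obtain
\[
\dimH A\le d-\frac{d(\beta^2-8\beta^3)}{\ln4}=d-(1-8\beta)\frac{m^2}{R^2}.
\]

\subsection{Proof of Lemma \ref{equi}}\label{p3}

For $\zeta\in\R^d$, the function $f(t)=\E e^{\sqrt{-1}\,\zeta\cdot X_t}$ satisfies $|f'+\frac12|\zeta|^2f|\le\frac12\delta|\zeta|^2$ for almost every $t$, by It\^o's formula. Hence
\begin{equation}\label{fourier}
|f(t)|\le e^{-|\zeta|^2t/2}+\delta.
\end{equation}
Write $g_{ij}=g((1-t)\omega_{ij}^2)$. Then $H_i^2=\frac12\sum_jg_{ij}^2+K_i$, where
\[
K_i=\frac12\sum_{j,j'}g_{ij}g_{ij'}\cos\big((\omega_{ij}+\omega_{ij'})x_i\big)+\frac12\sum_{j\ne j'}g_{ij}g_{ij'}\cos\big((\omega_{ij}-\omega_{ij'})x_i\big).
\]
The coefficients of $K_i$ have sum at most $C_0^2$. Only finitely many of its frequencies lie in any bounded set, and each coefficient tends to $0$ as $t\uparrow1$. Evaluating at $X_t$ and using \eqref{fourier}, we get
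\[
\limsup_{t\uparrow1}|\E K_i|\le C\delta,\qquad\limsup_{t\uparrow1}|\E K_iK_{i'}|\le C\delta\quad(i\ne i').
\]
Since $|K_i|\le C_0^2$, it follows that $\limsup_{t\uparrow1}\E|\sum_iK_i|\le C(\sqrt d+d\sqrt\delta)$.

If $1-t\le1/16$, then for each $i$ some $(1-t)\omega_{ij}^2$ lies in $[1,16]$. Thus $\sum_jg_{ij}^2\ge c$, which gives the first claim. Next,
\[
\sum_{i,j}g_{ij}^2=\sum_{l\ge1}g\big((1-t)16^{l/d}\big)^2.
\]
The terms with $l\le0$, which are missing, have a sum that tends to $0$ as $t\uparrow1$. The function $y\mapsto g(e^y)^2$ is unimodal, is bounded by $1$, and has integral $1$. Comparing its Riemann sum of step $(\ln16)/d$ with this integral, we find $\limsup_{t\uparrow1}|\frac12\sum_{i,j}g_{ij}^2-R^2|\le1$. This gives the second claim.

\subsection{Proof of Lemma \ref{lower}}\label{p4}

Let $\sigma$ be small, and put $\ell=\ln(1/\lambda)$ and $L=\lfloor e^{\ell^2}\rfloor$. Let $\mu$ be the law of $X_1$ under a $\Sigma_{1,\sigma}$-control. We divide each half-open interval $Q$ of length $\rho\le1$ into $L$ equal children. A child is called inner if its distance from $\R\setminus Q$ is at least $\rho/\ell$, and outer otherwise. The proportion of outer children is at most $3/\ell$.

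\textbf{Step 1:} There is $\eta\sim2\lambda\ln L$, depending only on $\sigma$, such that
\begin{equation}\label{leak}
\mu(Q')\le(1-\eta)\mu(Q)\qquad\text{for every inner child $Q'$ of $Q$.}
\end{equation}
Let $y$ be the centre of $Q'$, and put $w=\lambda\rho/\ell$, so that $\rho/L\le w\le1$. Define
\[
\tau=\inf\{t\in[1-w^2,1]:|X_t-y|\le3w\},
\]
with $\inf\emptyset=\infty$. Then $\tau\le1$ on $\{X_1\in Q'\}$. With $\eps=\rho/(Lx_0)$, let
\[
U(t,x)=(1-t+\eps^2)^{-\lambda}P\Big(\frac{x-y}{\sqrt{1-t+\eps^2}}\Big).
\]
By \eqref{ode}, $U(t,X_t)$ is a positive supermartingale. Also $U(1,\cdot)\ge\eps^{-2\lambda}$ on $Q'$. So on $\{\tau=1-w^2\}$, Lemma \ref{lambda}(i) gives
\[
\P(X_1\in Q'\mid\F_\tau)\le(1+2\lambda)\Big(\frac\eps w\Big)^{2\lambda}=(1+2\lambda)\Big(\frac\ell{Lx_0\lambda}\Big)^{2\lambda}=:q.
\]
By Lemma \ref{lambda}(iii), $\ln q=-2\lambda(\ln L+O(\ell))$. Since $\lambda\ln L\to0$, we have $1-q\sim2\lambda\ln L$.

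On $\{1-w^2<\tau\le1\}$ we have $|X_\tau-y|=3w$, and Chebyshev's inequality gives $\P(X_1\in Q'\mid\F_\tau)\le\frac14\le q$. On all of $\{\tau\le1\}$ it gives
\[
\P(X_1\notin Q\mid\F_\tau)\le\frac{w^2}{(\rho/\ell-3w)^2}\le4\lambda^2.
\]
Hence $\mu(Q')\le q\,\P(\tau\le1)$ and $\mu(Q)\ge(1-4\lambda^2)\P(\tau\le1)$. This proves \eqref{leak} with $1-\eta=q/(1-4\lambda^2)$.

\textbf{Step 2:} We now use local entropy averages, as in \cite{HoS}. By Borel's theorem on normal numbers and Fubini's theorem, there is $\zeta\in\R$ such that $x-\zeta$ is normal in base $L$ for $\mu$-almost every $x$. Use the $L$-adic intervals translated by $\zeta$, and let $Q_j(x)$ be the one of length $L^{-j}$ that contains $x$.

When $\mu(Q)>0$, let $b(Q)$ be the conditional mass of the outer children of $Q$. Let $\mathrm{Ent}(Q)$ be the entropy of the conditional masses of all its children. If $b(Q)\le\frac12$, then by \eqref{leak} no child has conditional mass above $1-\eta$. The vector of masses is then majorized by $(1-\eta,\eta,0,\dots,0)$, so its entropy is at least $\eta\ln(1/\eta)$. In all cases,
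\begin{equation}\label{ent}
\mathrm{Ent}(Q)\ge(1-2b(Q))\,\eta\ln(1/\eta).
\end{equation}
Under $\mu$, both
\[
1_{\{Q_{j+1}\text{ is outer}\}}-b(Q_j)\qquad\text{and}\qquad\ln\frac{\mu(Q_j)}{\mu(Q_{j+1})}-\mathrm{Ent}(Q_j)
\]
are martingale differences bounded in $L^2$, so their averages tend to $0$ almost everywhere. By normality, the averages of $b(Q_j)$ have a limit at most $3/\ell$. Thus \eqref{ent} gives
\[
\liminf_{n\to\infty}\frac1n\ln\frac1{\mu(Q_n(x))}\ge\Big(1-\frac6\ell\Big)\eta\ln\frac1\eta\qquad\text{for $\mu$-almost every }x.
\]
By Billingsley's lemma, every Borel set of positive $\mu$-measure has dimension at least
\[
\Big(1-\frac6\ell\Big)\frac{\eta\ln(1/\eta)}{\ln L}.
\]
This bound does not depend on the control. It is asymptotic to $2\lambda\ell$, because $\ln(1/\eta)=\ell-O(\ln\ell)$.

\subsection{Proof of Lemma \ref{upper}}\label{p5}

We first work in dimension one. Fix $K\ge2$, and put $\eta_K=e^{(1-K^2)/2}<\frac12$. A time $t\in[t_j,t_{j+1})$ is said to have level $j$. The control alternates between holding the martingale near a centre and searching for a new centre. We start with $\rho_0=0$ and the centre $y_0=0$.

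\textbf{Step 1: Holding.} Let $a(x)=\sigma^2$ for $|x|<x_0$ and $a(x)=1$ otherwise. Let $\xi$ be a weak solution of
\[
d\xi_u=\tfrac12\xi_u\,du+\sqrt{a(\xi_u)}\,d\widetilde W_u,\qquad\xi_0=0,
\]
and let $T$ be its exit time from $(-K,K)$, which has finite mean. By \eqref{ode}, $\frac12aP''+\frac12xP'=-\lambda P\ge-\lambda P(0)$. Hence $P(K)-P(0)\ge-\lambda P(0)\E T$, and Lemma \ref{lambda}(i) gives
\begin{equation}\label{ET}
\E T\ge(1-\eta_K)/\lambda.
\end{equation}
Suppose that $X_{\rho_i}=y_i$ with $\rho_i<1$. Take a copy $(\xi^i,T_i)$ of $(\xi,T)$, independent of the past, and set
\[
X_t=y_i+\sqrt{1-t}\;\xi^i_u,\qquad u=\ln\frac{1-\rho_i}{1-t}\in[0,T_i].
\]
By It\^o's formula this is a martingale with variance rate $a(\xi^i_u)\in\{\sigma^2,1\}$. Let $\rho_i'<1$ be the time at which $u=T_i$, and let $j_i'$ be its level.

\textbf{Step 2: Searching.} From $\rho_i'$ on, let $X$ move as a standard Brownian motion. Stop at the first time $\rho_{i+1}$ at which $X_t\in2^{-j}\Z$, where $j$ is the level of $t$. Let $j_{i+1}$ be the level of $\rho_{i+1}$, and put
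\[
y_{i+1}=X_{\rho_{i+1}},\qquad n_i=j_{i+1}-j_i'.
\]
During a full interval $[t_j,t_{j+1})$, the search succeeds with conditional probability at least an absolute constant $p>0$. Hence $\P(n_i>n\mid\F_{\rho_i'})\le(1-p)^n$. By the strong law for martingales and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{search}
\limsup_{i\to\infty}\frac1i\sum_{l<i}n_l\le\frac1p,\qquad n_i=o(i).
\end{equation}
Before $\rho_{i+1}$ the search does not meet $2^{-j_i'}\Z$. Therefore
\begin{equation}\label{near}
|X_t-y_i|\le(K+1)2^{-j_i'}\qquad\text{for }t\in[\rho_i',\rho_{i+1}].
\end{equation}
In particular, given $y_i$, $j_{i+1}$ and $n_i$, there are at most $5K2^{n_i}$ possible values of $y_{i+1}\in2^{-j_{i+1}}\Z$. Since $\sum T_i=\infty$, we have $\rho_i\to1$. So this construction defines a $\Sigma_{1,\sigma}$-control.

\textbf{Step 3: Counting the centres.} Put $\gamma=\lambda\ln4/(1-2\eta_K)$, and take $\sigma$ so small that $\gamma\le1$. Let $i=i(j)$ be the largest index with $\rho_i\le t_j$. Then $T_0+\dots+T_{i-1}\le j\ln4$. By \eqref{ET}, \eqref{search} and the strong law, almost surely for all large $j$,
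\begin{equation}\label{typical}
i\le\gamma j,\qquad n_0+\dots+n_{i-1}\le2\gamma j/p.
\end{equation}
We count the histories that satisfy \eqref{typical}. For each $i\le\gamma j$, the number of sequences $0\le j_1\le\dots\le j_i\le j$ is
\[
\binom{j+i}i\le\gamma^{-i}(1+\gamma)^{j+i}\le(e^2/\gamma)^{\gamma j}.
\]
There are at most $2^{(1+2/p)\gamma j}$ choices of $(n_0,\dots,n_{i-1})$, and then at most $(5K2^{2/p})^{\gamma j}$ choices of $(y_1,\dots,y_i)$. So for all large $j$, the centre $y_{i(j)}$ lies in a deterministic set $\Gamma_j$ with
\[
\#\Gamma_j\le(j+1)(CK/\gamma)^{\gamma j},
\]
where $C$ is an absolute constant.

The time $t_j$ falls in the holding phase or in the search that belongs to $y_{i(j)}$. In the first case $|X_{t_j}-y_{i(j)}|\le K2^{-j}$. In the second case \eqref{near} gives $|X_{t_j}-y_{i(j)}|\le(K+1)2^{n_{i(j)}-j}$, and $n_{i(j)}=o(j)$. Also $|X_1-X_{t_j}|\le j2^{-j}$ for all large $j$, by the Borel--Cantelli lemma. Hence, for any $\eps\in(0,1)$, $X_1$ lies almost surely in
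\[
A_1=\{x:\operatorname{dist}(x,\Gamma_j)\le2^{-(1-\eps)j}\text{ for all large }j\}.
\]

\textbf{Step 4:} Use $d$ independent copies of this control as coordinates, and let $A=A_1^d$. Then $\P(X_1\in A)=1$. For all large $j$, each point of $A$ lies in one of $(\#\Gamma_j)^d$ fixed cubes of side $2^{1-(1-\eps)j}$. Therefore
\[
\dimH A\le\frac{d\gamma\ln(CK/\gamma)}{(1-\eps)\ln2}=\frac{2d\lambda\ln(CK/\gamma)}{(1-\eps)(1-2\eta_K)}.
\]
For fixed $K$ we have $\ln(CK/\gamma)\sim\ln(1/\lambda)$ as $\sigma\to0$. The lemma follows by choosing first $K$ large and $\eps$ small, and then $\sigma$ small.

\begin{thebibliography}{99}

\bibitem{AT} S. N. Armstrong and M. Trokhimtchouk, Long-time asymptotics for fully nonlinear homogeneous parabolic equations, Calc. Var. Partial Differential Equations 38 (2010).

\bibitem{AZ} S. N. Armstrong and O. Zeitouni, Local asymptotics for controlled martingales, Ann. Appl. Probab. 26 (2016).

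\bibitem{BP} C. J. Bishop and Y. Peres, Fractals in Probability and Analysis, Cambridge University Press, 2017.

\bibitem{DHP} L. Denis, M. Hu and S. Peng, Function spaces and capacity related to a sublinear expectation: application to $G$-Brownian motion paths, Potential Anal. 34 (2011).

\bibitem{DNS} Y. Dolinsky, M. Nutz and H. M. Soner, Weak approximation of $G$-expectations, Stochastic Process. Appl. 122 (2012).

\bibitem{El} R. Eldan, Thin shell implies spectral gap up to polylog via a stochastic localization scheme, Geom. Funct. Anal. 23 (2013).

\bibitem{EM} R. Eldan and D. Mikulincer, Stability of the Shannon--Stam inequality via the F\"ollmer process, Probab. Theory Related Fields 177 (2020).

\bibitem{EMZ} R. Eldan, D. Mikulincer and A. Zhai, The CLT in high dimensions: quantitative bounds via martingale embedding, Ann. Probab. 48 (2020).

\bibitem{FK} E. B. Fabes and C. E. Kenig, Examples of singular parabolic measures and singular transition probability densities, Duke Math. J. 48 (1981).

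\bibitem{Fo} H. F\"ollmer, Time reversal on Wiener space, in Stochastic Processes -- Mathematics and Physics, Lecture Notes in Math. 1158, Springer, 1986.

\bibitem{HoS} M. Hochman and P. Shmerkin, Local entropy averages and projections of fractal measures, Ann. of Math. 175 (2012).

\bibitem{HS} M. Hu and Y. Sun, Explicit positive solutions to $G$-heat equations and the application to $G$-capacities, arXiv:1908.01168.

\bibitem{HWZ} M. Hu, F. Wang and G. Zheng, Quasi-continuous random variables and processes under the $G$-expectation framework, Stochastic Process. Appl. 126 (2016).

\bibitem{KPV} S. Kamin, L. A. Peletier and J. L. V\'azquez, On the Barenblatt equation of elasto-plastic filtration, Indiana Univ. Math. J. 40 (1991).

\bibitem{Kr} N. V. Krylov, Controlled Diffusion Processes, Springer, 1980.

\bibitem{Le} J. Lehec, Representation formula for the entropy and functional inequalities, Ann. Inst. Henri Poincar\'e Probab. Stat. 49 (2013).

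\bibitem{Peng} S. Peng, Nonlinear Expectations and Stochastic Calculus under Uncertainty, Springer, 2019.

\bibitem{Pr} I. Prause, A remark on quasiconformal dimension distortion on the line, Ann. Acad. Sci. Fenn. Math. 32 (2007).

\bibitem{Sm} S. Smirnov, Dimension of quasicircles, Acta Math. 205 (2010).

\bibitem{WV} Y. Wu and S. Verd\'u, MMSE dimension, IEEE Trans. Inform. Theory 57 (2011).

\end{thebibliography}

\end{document}
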